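\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\pbar}{\bar\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Risk}{\mathcal R}
\newcommand{\m}{\mathsf m}
\newcommand{\sv}{\mathsf v}
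\newcommand{\sw}{\mathsf w}
\newcommand{\HH}{\mathbb H}
\newcommand{\oP}{o_{\mathbb P}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PC}{PC}
\setlist{itemsep=2pt,topsep=4pt}

\title{\textbf{Optimal community recovery\\ in the weight-dependent random connection model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the optimal error exponent for recovering two communities in the weight-dependent random connection model with preferential attachment kernel. Positions and edges are observed, while ages, connection profiles and parameters are unknown. In every dimension $d\geq1$, and for any two distinct nonincreasing integrable profiles, we show that (i) at every large enough fixed intensity $\lambda$, a single deterministic procedure has the same limiting overlap as the Bayes estimator that knows the model; (ii) its overlap deficit is $\exp[-(1+o(1))\lambda H]$, where $H$ is an explicit Hellinger integral; (iii) no estimator has a better exponent, even if it is given all the ages. Bernard and Lachi\`eze-Rey obtained the deficit $\exp[-\lambda/(\log\lambda)^{2d+3}]$ for assortative profiles in dimension $d\geq2$. An example shows that our formula for the exponent fails without monotonicity. We also give a consistent test for the presence of communities that requires neither assortativity nor knowledge of the attachment exponent.
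\end{abstract}

\noindent{\bf Keywords:} community detection, random connection models, preferential attachment, error exponent, adaptive estimation

\section{Introduction}

In a spatial network, two nodes may be adjacent because they share a community, because they are close, or because one of them is a hub. A recovery procedure has to isolate the first cause, usually without knowing how any of the three acts. This paper asks how much accuracy that ignorance costs.

In the stochastic block model, a divergence of Hellinger type governs both exact recovery \cite{abbesandon} and the optimal proportion of errors \cite{zhangzhou}, also in the presence of degree corrections \cite{gao}. Abbe, Baccelli and Sankararaman \cite{abs} studied a Euclidean version on a Poisson process. Its exact recovery threshold at logarithmic degrees was established by Gaudio, Niu and Wei \cite{gnw}, and by Gaudio and Jin \cite{gj} for distance-dependent connection probabilities; see \cite{gj2,hos} for extensions. These thresholds concern known connection functions of bounded range, and nodes without weights.

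The weight-dependent random connection model with preferential attachment kernel \cite{gglm} adds an age to each node, which produces heavy-tailed degrees. Bernard and Lachi\`eze-Rey \cite{bl} planted two communities in it. For $d\geq2$ and assortative, nonincreasing, integrable profiles, they bound the overlap deficit by $Ce^{-c\lambda}$, with an unspecified $c$, when the model is known. When it is unknown, their randomised \emph{agnostic} procedure has deficit at most $\exp[-\lambda/(\log\lambda)^{2d+3}]$ \cite[Theorem~2.7]{bl}. We answer three questions left by their theorem.
\begin{itemize}
\item \emph{What is the best exponent?} It is the constant $H$ in \eqref{eq:H}, whether or not ages are observed.
\item \emph{What does it cost not to know the model?} Nothing in the volume limit, at every large enough fixed intensity.
\item \emph{Which assumptions are needed?} Assortativity and the condition $d\geq2$ can be removed. Monotonicity cannot be removed from the formula for the exponent.
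\end{itemize}

We now outline the proofs and their sources. The kernel is homogeneous, so the old nodes form a rescaled copy of the whole graph, in which ages can be read from degrees. This identifies the model. It also allows labels to be propagated through a hierarchy of age scales, which bypasses defects even on the line. Gracar and Lees \cite{gl} used a Peierls argument on such a hierarchy, the binary tiling of the hyperbolic half-plane, to prove percolation in dimension one. On the hierarchy we use the common-neighbour tests of \cite{abs} and the degree ranks of \cite{bl}. Signs are chosen by minimising disagreements, as in \cite{grsy}, and contours are handled as in \cite{timar}. The resulting labels serve only to orient Bayes estimators computed in large blocks, an idea related to \cite{em,elalaoui}.

The main difficulty is the exponent with hidden ages. With probability $e^{-O(\lambda)}$ the point process has holes, and the graph may then fail to determine the ages of a positive fraction of the neighbours of a node. Such events cannot be discarded, since their probability has the same exponential order as the error. We compare two assignments of ages and labels that explain the same graph, and pass to a continuum limit. There, an ambiguous age forces a hole somewhere along a chain of points leading to infinity. We show that these holes cost at least as much entropy as the information they destroy (Lemma~\ref{lem:half}). This is the main new step. Groups of wrong labels are then excluded through their extreme points, in the spirit of high-density continuum percolation \cite{penrose}.

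Section~\ref{sec:model} states the results. Section~\ref{sec:ident} treats estimation of the model and distinguishability, Section~\ref{sec:recovery} builds the procedure, and Section~\ref{sec:rate} computes the exponent. The nonmonotone example is in Appendix~\ref{app:example}.

\section{Model and main results}\label{sec:model}

\subsection{Marked process and assumptions}
We use the model of \cite{bl}. Let $d\geq1$. The nodes form a Poisson process of intensity $\lambda$ on $\R^d$. Each node $x$ has an age $u_x$, uniform on $(0,1]$, and a label $\sigma_x$, uniform on $\{-1,+1\}$, all independent. Nodes with small $u_x$ are called old. Set
\[
g(u,v)=(u\wedge v)^\gamma(u\vee v)^{1-\gamma},\qquad
\kappa_{xy}=\frac{g(u_x,u_y)|x-y|^d}{\beta},\qquad \gamma\in(0,1),\ \beta>0.
\]
Given these data, edges are independent, and $x\sim y$ with probability $\varphi_{\sigma_x\sigma_y}(\kappa_{xy})$. The profiles $\varphi_+=\varphi_{\rm in}$ and $\varphi_-=\varphi_{\rm out}$ map $(0,\infty)$ to $[0,1]$. Write $\pbar=(\varphi_++\varphi_-)/2$ and $\psi=\varphi_+-\varphi_-$. Our assumptions are:
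\begin{description}
\item[(A)] Both profiles are nonincreasing, and $0<\int_0^\infty\pbar<\infty$.
\item[(S)] The set $\{\psi\neq0\}$ has positive Lebesgue measure.
\end{description}
Integrability is the sparsity assumption (A0) of \cite{bl}. The signal $\psi$ may be negative or change sign.

\subsection{Observations and Bayes deficit}
Let $B_n$ be the centred cube of volume $n$, and $N_n$ its number of nodes. We observe the positions of these nodes and the edges between them. For two labellings $s,s'$, define the overlap and the deficit by
\[
\ov_n(s,s')=\frac1{N_n}\Bigl|\sum_{x\in B_n}s_xs'_x\Bigr|,\qquad \Delta(s,s')=1-\ov_n(s,s'),
\]
with $\Delta=0$ if $N_n=0$. The deficit is twice the proportion of disagreements in the better of the two orientations, so it satisfies the triangle inequality.

\begin{definition}[Bayes deficit]
$\Risk_n$ is the minimum of $\E\Delta(\sigma,s)$ over all functions $s$ of the positions and edges in $B_n$. These functions may depend on $\lambda,\gamma,\beta$ and the profiles.
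\end{definition}

\subsection{Main results}
Let $\omega_d$ be the volume of the unit ball. Put $h(p,q)=1-\sqrt{pq}-\sqrt{(1-p)(1-q)}\in[0,1]$, abbreviate $h(t)=h(\varphi_+(t),\varphi_-(t))$, and set
\begin{equation}\label{eq:H}
H=\frac{\beta\,\omega_d}{1-\gamma}\int_0^\infty h(t)\dd t.
\end{equation}
Since $h(p,q)\leq|p-q|$, and $h(p,q)=0$ only for $p=q$, we have $0<H<\infty$ under (A) and (S).

\begin{theorem}[Optimal agnostic recovery]\label{th:main}
Fix $d\geq1$. There is a sequence of deterministic estimators $\hat\sigma^{(n)}$, defined from $d$ and the positions and edges in $B_n$ alone, with the following properties for all $\gamma,\beta$ and all profiles satisfying (A) and (S).
\begin{enumerate}
\item \textup{[Bayes optimality.]} There is $\lambda_0$ such that, for each $\lambda\geq\lambda_0$, the limit $\Risk(\lambda)=\lim_n\Risk_n$ exists and
\[
1-\ov_n(\sigma,\hat\sigma^{(n)})\longrightarrow\Risk(\lambda)\quad\text{in probability as }n\to\infty.
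\]
\item \textup{[Exact exponent.]} $\displaystyle\lim_{\lambda\to\infty}\lambda^{-1}\log\Risk(\lambda)=-H$.
\item \textup{[Ages do not improve the exponent.]} There is $C$ such that, for each $\lambda\geq2$ and all estimators $s^{(n)}$, possibly randomised and using the ages and the model,
\[
\Prob\Bigl(1-\ov_n(\sigma,s^{(n)})\geq e^{-\lambda H-C\sqrt\lambda}\Bigr)\longrightarrow1\qquad(n\to\infty).
\]
\end{enumerate}
The constants $\lambda_0$ and $C$ depend on $d,\gamma,\beta$ and the profiles.
\end{theorem}

For instance, $\varphi_\pm=p_\pm\Ind_{(0,1]}$ gives $H=\beta\omega_d\,h(p_+,p_-)/(1-\gamma)$. The theorem does not extend to all measurable profiles, because a change of age can then imitate a change of label.

\begin{proposition}[Monotonicity is needed]\label{prop:example}
Fix $d$, $\gamma$, $\beta=1$ and $\eps>0$. There are measurable profiles supported in $(0,1]$, with $H=\omega_d/(1-\gamma)$, and a constant $c>0$, such that $\liminf_n\Risk_n\geq ce^{-\eps\lambda}$ for every $\lambda>0$.
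\end{proposition}

The estimation step also gives a test. The one in \cite[Theorem~2.6]{bl} accepts measurable profiles, but needs assortativity and the value of $\gamma$. Ours assumes (A) and needs neither.

\begin{proposition}[Distinguishability]\label{prop:test}
Fix $d\geq1$. There are tests, defined from the positions and edges in $B_n$ alone, that almost surely decide correctly whether (S) holds for all large $n$, under every model satisfying (A) and at every intensity.
\end{proposition}

\paragraph{Conventions.}
We absorb $\beta$ into the profiles and take $\beta=1$. The kernel is symmetric, homogeneous of degree one, and satisfies
\begin{equation}\label{eq:g}
u\wedge v\leq g(u,v)\leq u\vee v,\qquad g(\alpha u,v)\geq\alpha^{\gamma\wedge(1-\gamma)}g(u,v)\quad(\alpha\geq1).
\end{equation}
For $f\geq0$ we have $\int_{\R^d}f(g(u,v)|x|^d)\dd x=\omega_d\,g(u,v)^{-1}\int_0^\infty f$, and
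\begin{equation}\label{eq:Theta}
\int_0^u\frac{\dd v}{g(u,v)}=\frac1{1-\gamma},\qquad
\Theta(u):=\int_0^1\frac{\dd v}{g(u,v)}=\frac1{1-\gamma}+\frac{u^{-\gamma}-1}\gamma.
\end{equation}
The degree of a node of age $u$ is thus Poisson with mean $\lambda\bar I\Theta(u)$, where $\bar I=\omega_d\int\pbar$. Statements about given nodes refer to Palm laws and are summed by the Mecke formula \cite{lp}. For a Poisson variable $Z$ of mean $\mu$ we use
\begin{equation}\label{eq:poisson}
\Prob(|Z-\mu|\geq t)\leq2\exp\bigl[-t^2/(2\mu+2t)\bigr].
\end{equation}
Graphs induced on disjoint subsets of $\R^d\times(0,1]$ are independent. The constants $c,C>0$ may change from line to line, and never depend on $\lambda$ or $n$.

\section{Distinguishability and estimation of the model}\label{sec:ident}

Let $\mathcal P$ be the set of parameters $\theta=(\lambda,\gamma,\varphi_+,\varphi_-)$ satisfying (A), where profiles equal almost everywhere are identified. With $\|f\|=\int_0^\infty|f(t)|e^{-t}\dd t$, set
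\[
\dist(\theta,\theta')=|\lambda-\lambda'|+|\gamma-\gamma'|+\|\varphi_+-\varphi'_+\|+\|\varphi_--\varphi'_-\|.
\]
For an integer $L\geq2$, let $\mathcal P_L\subset\mathcal P$ be defined by $\lambda\in[1/L,L]$, $\gamma\in[1/L,1-1/L]$, $\int_0^\infty\pbar\leq L$ and $\int_0^1\pbar\geq1/L$. These sets increase to $\mathcal P$, and they are compact by Helly's theorem and Fatou's lemma.

Let $P_\theta^L$ be the joint law of positions, labels and edges in $B_L$. The map $\theta\mapsto P_\theta^L$ is continuous in total variation. Indeed, for monotone functions, $\|f_i-f\|\to0$ implies $f_i(t_i)\to f(t)$ whenever $t_i\to t$ and $f$ is continuous at $t$. The connection probabilities therefore converge for almost every pair of nodes, and Scheff\'e's lemma applies.

\begin{lemma}[Identification]\label{lem:ident}
The law of the positions and edges of the infinite graph determines $\theta\in\mathcal P$.
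\end{lemma}
\begin{proof}
It determines $\lambda$. By \eqref{eq:Theta} and \eqref{eq:poisson}, the typical degree $D$ satisfies $\Prob(D>t)\sim(\lambda\bar I/(\gamma t))^{1/\gamma}$, which determines $\gamma$ and $\bar I$. Put $\hat u_x=(\lambda\bar I/(\gamma\deg x))^{1/\gamma}$.

The map $(x,u)\mapsto(\eps^{1/d}x,u/\eps)$ preserves Lebesgue measure and every $\kappa_{xy}$. It sends the graph induced on $\{u_x\leq\eps\}$ to a copy of the whole graph with its ages. Fix $w>0$ and $\alpha\in(0,1)$, and consider the nodes of $B_{w/\eps}$. By \eqref{eq:poisson}, the expected number of them with either $u_x\leq2\eps$ and $|\hat u_x/u_x-1|>\alpha$, or $u_x>2\eps$ and $\hat u_x\leq\eps$, tends to zero with $\eps$. The expected number with $|u_x/\eps-1|\leq2\alpha$ is at most $4\lambda w\alpha$. Hence the graph induced on $\{\hat u_x\leq\eps\}$, marked by $\hat u$ and rescaled in the same way, converges in law on bounded windows to the graph with its true ages. The law of the latter is therefore determined.

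Averaging over labels, two nodes of given positions and ages are adjacent with probability $\pbar(\kappa)$, so $\pbar$ is determined. Three nodes form a triangle with probability $\prod\pbar(\kappa_{ij})+\frac18\prod\psi(\kappa_{ij})$, as observed in \cite[Section~3.2]{bl}. Thus $\prod\psi(\kappa_{ij})$ is determined for almost every triple. Take a node of age $1$ at the origin and two nodes of age $u=2^{-d/(1-\gamma)}$ at $\pm re_1$. All three arguments equal $t=u^\gamma r^d$, which is arbitrary. Approaching this triple gives $\psi(t)^3$ at each continuity point $t$, and so gives $\psi$.
\end{proof}

\begin{lemma}[Uniform estimation]\label{lem:estimate}
For each $L\geq2$ there are an integer $n_L$ and a function $\hat\theta_L$ of the observations in $B_{n_L}$, with finitely many values in $\mathcal P_L$, such that under every $\theta\in\mathcal P_L$, with probability at least $1-L^{-2}$,
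\begin{equation}\label{eq:estimate}
\dist(\hat\theta_L,\theta)+\TV\bigl(P^L_{\hat\theta_L},P^L_\theta\bigr)<1/L.
\end{equation}
\end{lemma}
\begin{proof}
The pairs of parameters in $\mathcal P_L$ for which the sum in \eqref{eq:estimate} is at least $1/L$ form a compact set. By Lemma~\ref{lem:ident}, each such pair gives different probabilities to some observable event in a bounded window. Continuity and compactness provide $\eps>0$ and finitely many events in a common window $B_w$ such that, for every such pair, the two vectors of probabilities differ by more than $3\eps$ in supremum norm.

Choose a finite subset of $\mathcal P_L$ whose vectors approximate those of all of $\mathcal P_L$ within $\eps$. Take $n_L$ so large that the frequencies of the events over disjoint translates of $B_w$ in $B_{n_L}$ are accurate within $\eps$, with probability at least $1-L^{-2}$. Let $\hat\theta_L$ be the element of the finite set that fits these frequencies best. Its vector is then within $3\eps$ of the true one.
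\end{proof}

We take $n_L\geq L$ strictly increasing, and set $L(n)=\max\{L:n_L\leq\sqrt n\}$. This sequence tends to infinity and depends only on $d$. Procedures return an arbitrary fixed answer when $n$ is too small for their definition.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
With $L=L(n)$, declare that (S) holds if the profiles of $\hat\theta_L$ satisfy $\|\hat\varphi_+-\hat\varphi_-\|>1/L$. By Borel--Cantelli, \eqref{eq:estimate} holds for all large $L$, and then $\|\hat\varphi_+-\hat\varphi_-\|$ is within $1/L$ of $\|\psi\|$.
\end{proof}

\section{Recovery}\label{sec:recovery}

We first build an initial estimator whose errors do not accumulate in any large region. It depends on four numbers, which will be chosen from the estimated model. Let $F(s)=\int_0^1\pbar(st)\dd t$.

\begin{definition}[Tuning]
A \emph{tuning} consists of rationals $t_0>0$ and $q,\delta\in(0,1)$, and an integer $k\geq k_0(t_0,\delta,d)$, where $k_0\geq2$ is fixed by \eqref{eq:geometry} below. It is \emph{valid} if $F(1/k)\geq F(k/4)+1/k$ and, for almost all $t,t'\in((1-\delta)t_0,(1+\delta)t_0)$,
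\begin{equation}\label{eq:valid}
\frac{\varphi_+(t)\varphi_+(t')+\varphi_-(t)\varphi_-(t')}2\geq q+\delta,\qquad
\frac{\varphi_+(t)\varphi_-(t')+\varphi_-(t)\varphi_+(t')}2\leq q-\delta.
\end{equation}
\end{definition}
The inequalities \eqref{eq:valid} then hold whenever $t$ and $t'$ are continuity points of both profiles in this interval.

\begin{lemma}\label{lem:tuning}
The pairs of profiles for which a given tuning is valid form a closed set. Under (A) and (S), some tuning is valid on a neighbourhood of the true pair.
\end{lemma}
\begin{proof}
The conditions pass to almost everywhere limits. Choose a common continuity point at which the profiles take values $p_+\neq p_-$, so that $(p_+^2+p_-^2)/2>p_+p_-$. By monotonicity, profiles close to the true ones are uniformly close to $p_\pm$ on a small interval around this point. This gives $t_0,q,\delta$. Finally, $F(1/k)\to\pbar(0+)>0$ and $F(k/4)\to0$ as $k\to\infty$, and $F(s)$ depends continuously on the profiles.
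\end{proof}

In Sections~\ref{sec:ranks}--\ref{sec:propagation}, a valid tuning is fixed, constants may depend on it, $\lambda$ exceeds a large constant, and $n$ is large. Set
\[
a_j=2^{-j/k},\qquad J=\lfloor\tfrac k4\log_2n\rfloor,\qquad \eps=\delta(1-2^{-1/k})/400.
\]
We use the levels $j=0,\dots,J$, so that $a_J$ is of order $n^{-1/4}$. Constants do not depend on $j$.

\subsection{Degree ranks on all scales}\label{sec:ranks}
For a node $x\in B_n$, let $D_j(x)$ count its neighbours $y$ with $|y-x|^d\leq k/a_j$ and $(y_i-x_i)x_i\leq0$ for $1\leq i\leq d$. This orthant of a ball points towards the centre, so it lies in $B_n$. Define the rank
\[
\hat u_j(x)=N_n^{-1}\#\{y\in B_n:D_j(y)\geq D_j(x)\}.
\]

\begin{lemma}[Accuracy of ranks]\label{lem:ranks}
For each $j\leq J$ there is a property of $(u_x,D_j(x))$, called \emph{$j$-reliability}, which fails with probability at most $e^{-c\lambda a_j^{-\gamma}}$ for a node of any given age. There is also an event $\Omega_n$, with $\Prob(\Omega_n)\to1$, on which every $j$-reliable node satisfies, for all $j\leq J$ and $a\in\{a_j,a_{j+1}\}$,
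\begin{equation}\label{eq:ranks}
u_x\leq(1-5\eps)a\ \Longrightarrow\ \hat u_j(x)\leq a,\qquad
u_x\geq(1+5\eps)a\ \Longrightarrow\ \hat u_j(x)>a.
\end{equation}
\end{lemma}
\begin{proof}
At age $u$, the count $D_j$ is Poisson with the nonincreasing mean
\[
M_j(u)=\lambda2^{-d}\omega_d\,\frac k{a_j}\int_0^1F\Bigl(\frac k{a_j}g(u,v)\Bigr)\dd v\leq\lambda\bar I\Theta(u).
\]
By validity, $\pbar$ is not constant on $(0,k/4)$. Hence $F'(s)=(\pbar(s)-F(s))/s<0$ almost everywhere on $[k/4,\infty)$. Since also $sF(s)\to\int\pbar$, we have $F(s)-F(\alpha s)\geq c/s$ on this half-line, where $\alpha=(1+\eps)^{\gamma\wedge(1-\gamma)}$. Integrating over $v\geq1/2$ and using \eqref{eq:g} and $g(u,v)\leq u^\gamma$, we get
\[
M_j(u)-M_j(u')\geq c\lambda a_j^{-\gamma}\quad\text{whenever}\quad u\geq a_j/4,\quad(1+\eps)u\leq u'\leq 1\wedge2a_j.
\]
The implications \eqref{eq:ranks} are trivial for $a=1$. For the other values of $a$, consider the numbers $b=(1\pm3\eps)a$. Call $x$ $j$-reliable if, for each of them,
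\[
u_x\leq(1-\eps)b\ \Longrightarrow\ D_j(x)\geq M_j(b),\qquad u_x\geq(1+\eps)b\ \Longrightarrow\ D_j(x)<M_j(b).
\]
The failure bound follows from \eqref{eq:poisson} and stochastic monotonicity. For large $\lambda$ it is at most $\eps b/2$, uniformly in $j$.

The number of nodes with $D_j\geq M_j(b)$ therefore has mean between $(1-\frac32\eps)b\lambda n$ and $(1+\frac32\eps)b\lambda n$. Cutting $B_n$ into cubes of volume of order $1/a_j$ shows that its variance is $O(n/a_j)$ at fixed $\lambda$. Let $\Omega_n$ be the event that, for all $j$ and $b$, the proportion of such nodes lies between $(1-2\eps)b$ and $(1+2\eps)b$. Chebyshev's inequality gives $\Prob(\Omega_n^c)=O(\sum_{j\leq J}n^{-1}a_j^{-3})=O(n^{-1/4})$.

On $\Omega_n$, a reliable node with $u_x\leq(1-5\eps)a$ has $D_j(x)\geq M_j((1-3\eps)a)$, so its rank is at most $(1+2\eps)(1-3\eps)a\leq a$. One with $u_x\geq(1+5\eps)a$ has rank at least $(1-2\eps)(1+3\eps)a>a$.
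\end{proof}

\subsection{Classifying pairs}
Choose $\ell_0\in[1/k,2/k)$ such that $n^{1/d}/\ell_0$ is a power of two. Put $\ell_j=\ell_02^{\lfloor j/(kd)\rfloor}$, so that $1/(2k)\leq a_j^{1/d}\ell_j\leq2/k$. A \emph{site} of level $j$ is a pair $\sv=(j,Q)$, where $Q$ is a cube of the tiling of $B_n$ with side $\ell_j$. Its \emph{reference site} $\sv^*=(j,Q^*)$ is obtained by translating $Q$ by $\pm\lfloor(t_0/a_j)^{1/d}/\ell_j\rfloor\ell_je_1$, with a sign that keeps it in $B_n$. We attach four sets of nodes of $B_n$ to $\sv$:
\begin{align*}
V_\sv&=\{x\in Q:a_{j+1}<\hat u_j(x)\leq a_j\},\\
V^\circ_\sv&=\{x\in Q:a_{j+1}<u_x\leq a_j\},\\
V^\partial_\sv&=\{x\in Q:|u_x/a-1|<5\eps\text{ for }a=a_j\text{ or }a=a_{j+1}\},\\
U_\sv&=\{x\text{ within distance }2\sqrt d\,\ell_j\text{ of }Q:a_{j+3}\leq u_x\leq a_{j-1}\}.
\end{align*}
Only $V_\sv$ is observable. The mean size of $V_\sv^\circ$ is $\Lambda_j=\lambda\ell_j^d(a_j-a_{j+1})\in[c\lambda,C\lambda]$, and that of $V_\sv^\partial$ is at most $\delta\Lambda_j/20$. For $x\in U_\sv$ and $y\in V^\circ_{\sv^*}$, the ratio $g(u_x,u_y)/a_j$ lies in $[2^{-3/k},2^{1/k}]$, and $a_j^{1/d}|x-y|$ is within $8\sqrt d/k$ of $t_0^{1/d}$. We fix $k_0(t_0,\delta,d)$ so that, for $k\geq k_0$, these bounds imply
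\begin{equation}\label{eq:geometry}
(1-\delta)t_0<\kappa_{xy}<(1+\delta)t_0.
\end{equation}

Set $\PC_\sv(x,y)=+1$ if $x=y$ or if $x,y$ have at least $q|V_{\sv^*}|$ common neighbours in $V_{\sv^*}$. Otherwise set $\PC_\sv(x,y)=-1$. For the analysis, call $\sv$ \emph{good} if the following conditions hold, and \emph{bad} otherwise.
\begin{enumerate}[label=(G\arabic*)]
\item All nodes of $Q\cup Q^*$ are $j$-reliable.
\item For $\sw\in\{\sv,\sv^*\}$, both $\bigl||V^\circ_\sw|-\Lambda_j\bigr|$ and $|V_\sw^\partial|$ are at most $\delta\Lambda_j/10$.
\item Any two distinct nodes of $U_\sv$ have at least $(q+\delta/2)\Lambda_j$ common neighbours in $V^\circ_{\sv^*}$ if their labels agree, and at most $(q-\delta/2)\Lambda_j$ otherwise.
\end{enumerate}

\begin{lemma}[Good sites]\label{lem:good}
On $\Omega_n$, if $\sv$ is a good site of level $j$, then $V_\sv$ is nonempty, its ages lie in $[a_{j+2},a_{j-1}]$, and $\PC_\sv(x,y)=\sigma_x\sigma_y$ for all $x,y\in U_\sv$. For every set $S$ of sites,
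\[
\Prob(\text{all sites of }S\text{ are bad})\leq e^{-c\lambda|S|}.
\]
\end{lemma}
\begin{proof}
By (G1) and \eqref{eq:ranks}, the sets $V_\sw$ and $V_\sw^\circ$ differ only within $V_\sw^\partial$, for $\sw\in\{\sv,\sv^*\}$. With (G2), this gives the claims on $V_\sv$. It also shows that passing from $V^\circ_{\sv^*}$ to $V_{\sv^*}$ changes a common-neighbour count by at most $\delta\Lambda_j/10$, and that $q|V_{\sv^*}|$ is within $\delta\Lambda_j/5$ of $q\Lambda_j$. The margin in (G3) covers both errors.

For the probability bound, it suffices to treat separately a set of sites that all violate (G1), and a set of sites that all violate (G2) or (G3). One of the two cases covers half of $S$, and the $2^{|S|}$ choices of that half are absorbed for large $\lambda$.

Given two nodes of $U_\sv$, the count in (G3) is Poisson. By \eqref{eq:valid} and \eqref{eq:geometry}, its mean is at least $(q+\delta)\Lambda_j$ or at most $(q-\delta)\Lambda_j$, according to their labels. Thus (G2) or (G3) fails with probability at most $C\lambda^2e^{-c\lambda}$. These conditions involve only nodes within distance $C\ell_j$ of $Q$ with ages in $[a_{j+3},a_{j-1}]$. Each such region meets a bounded number of others, so any set of sites contains a fixed proportion with disjoint regions. Independence gives the bound.

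Condition (G1) fails with probability at most $2\lambda\ell_j^de^{-c\lambda a_j^{-\gamma}}$, and the prefactor is absorbed by decreasing $c$. It involves nodes of all ages within distance $C\ell_j$ of $Q$. If $S$ has $s_j$ sites at level $j$, the same selection within one level bounds the probability by $\exp(-c\lambda\max_js_ja_j^{-\gamma})$. Finally, $\max_js_ja_j^{-\gamma}\geq|S|/\sum_{j\geq0}a_j^\gamma$.
\end{proof}

\subsection{Propagation across scales}\label{sec:propagation}
Join two sites of the same level by a \emph{horizontal link} if their cubes share a face. Join $(j,Q)$ to its parent $(j+1,Q')$, where $Q\subset Q'$, by a \emph{vertical link}. The resulting graph has bounded degree. The \emph{height} of a link is the smaller level of its endpoints. Sites of level $0$ are called \emph{leaves}, and are identified with their cubes. Put $j_0=8k$.

\begin{definition}[Initial estimator]\label{def:initial}\leavevmode
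\begin{enumerate}
\item Let $x_\sv$ be the lexicographically first node of $V_\sv$. Write each link once as $\sv\sw$, with $\sv$ of level at most that of $\sw$, and set $Y_{\sv\sw}=\PC_\sv(x_\sv,x_\sw)$.
\item Choose signs $\xi_\sv$ minimising the number of links with $\xi_\sv\xi_\sw\neq Y_{\sv\sw}$.
\item For a node $x$, take the least $j\leq j_0$ with $\hat u_j(x)>a_{j+1}$, and the site $\sv$ of level $j$ whose cube contains $x$. Set $\tilde\sigma_x=\xi_\sv\PC_\sv(x,x_\sv)$.
\end{enumerate}
Undefined signs are set to $+1$, and ties are broken by a fixed rule.
\end{definition}

\begin{proposition}[Initialisation]\label{prop:initial}
There are an event $\Omega_n^*$ with $\Prob(\Omega_n^*)\to1$, a sign $\chi$, and a set of \emph{exposed} leaves, all determined by the graph in $B_n$ with its ages and labels, such that:
\begin{enumerate}[label=(\roman*)]
\item On $\Omega_n^*$, if the leaf $\sv$ is not exposed, then $x_\sv$ exists and has age at least $1/100$. Moreover $\tilde\sigma_x=\chi\sigma_x$ for every node $x$ of this leaf with $u_x\geq1/100$.
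\item For each $m\geq1$ there is $r_m$, independent of $\lambda$ and $n$, such that any $m$ leaves at mutual distances at least $r_m$ are all exposed with probability at most $e^{-c_0m\lambda}$.
\end{enumerate}
Neither $c_0>0$ nor the required intensity depends on $m$.
\end{proposition}
\begin{proof}
\emph{Cuts.} A horizontal link below level $J$ forms a cycle of length three or four with the parents of its endpoints. Call these cycles, and the unit squares of level $J$, \emph{elementary}. They generate all cycles modulo two. Indeed, adding them moves every horizontal link to level $J$. The vertical links form a forest with one site of level $J$ in each tree, so what remains is an even subgraph of the top grid.

Call two links adjacent if they lie on a common elementary cycle. Their heights then differ by at most one, and at most $C^s$ connected sets of $s$ links contain a given link. A set of links is a cut exactly when it meets each elementary cycle an even number of times. Hence each connected component of a cut is itself a cut.

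A link is bad if one of its endpoints is bad. A set of links is \emph{half bad} if at least half of its links are bad. By Lemma~\ref{lem:good} and a union bound over subsets and endpoints, a given set $S$ is half bad with probability at most $p^{|S|}$, where $p=e^{-c\lambda}$. Let $\Omega_n^*$ be the event that $\Omega_n$ holds and no connected half bad set has more than $J$ links. Since there are at most $Cn$ links and $J\geq c\log n$, we have $\Prob(\Omega_n^*)\to1$ for large $\lambda$. Call a leaf \emph{exposed} if, for some $i$, the vertical link of height $i$ above it belongs to a connected half bad set $S$ with $|S|\geq i-j_0$.

\emph{Proof of (i).} Let $\xi_\sv^\circ=\sigma_{x_\sv}$, and $\tau_\sv=\xi_\sv\xi^\circ_\sv$. If $\sv\sw$ is not bad, then $x_\sv,x_\sw\in U_\sv$ and $Y_{\sv\sw}=\xi_\sv^\circ\xi_\sw^\circ$, by Lemma~\ref{lem:good}. The links across which $\tau$ changes form a cut. Let $S$ be one of its connected components. Reversing $\xi$ on one side of $S$ changes the products $\xi_\sv\xi_\sw$ only on $S$. By minimality, $\xi_\sv\xi_\sw=Y_{\sv\sw}$ on at least half of $S$, and those links are bad. So $S$ is half bad.

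If $\tau$ differs at two leaves, some component $S$ separates them. It contains a link of height $0$, since the leaves are joined within level $0$. It also meets the path that climbs from the first leaf, crosses level $J$, and descends to the second. If it does so at height $i$, then $|S|\geq i+1$. On $\Omega_n^*$ this forces $i<J$, and one of the two leaves is exposed. Thus $\tau$ takes a common value $\chi$ on the unexposed leaves. We set $\chi=1$ when this does not define it.

Above an unexposed leaf, no vertical link of height at most $j_0$ lies in a connected half bad set. The leaf and its ancestors up to level $j_0$ are therefore good, and have $\tau=\chi$. Its representative has age at least $a_2\geq1/2$. A node $x$ of the leaf is $j$-reliable for all $j\leq j_0$. If $u_x\geq1/100>a_{j_0}$, then \eqref{eq:ranks} shows that the level $j$ in Definition~\ref{def:initial} exists, and that $(1-5\eps)a_{j+1}<u_x<(1+5\eps)a_j$. So $x\in U_\sv$ for the chosen site $\sv$, and $\tilde\sigma_x=\xi_\sv\xi_\sv^\circ\sigma_x=\chi\sigma_x$.

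\emph{Proof of (ii).} At most $w_s=(s+j_0+1)C^s$ sets of size $s$ can expose a given leaf. Choose $r_m$ so that sets of size less than $m$ that can expose leaves at distance at least $r_m$ are disjoint. Either one of the $m$ leaves is exposed by a set of size at least $m$, or they are exposed by disjoint sets, whose union is half bad. The probability is at most
\[
m\sum_{s\geq m}w_sp^s+\Bigl(\sum_{s\geq1}w_sp^s\Bigr)^m\leq e^{-c_0m\lambda}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:blocks}
For any cubes $K_n\subset B_n$ whose volumes tend to infinity, with probability tending to one, $\tilde\sigma=\chi\sigma$ on all but a fraction at most $1/20$ of the nodes of $K_n$.
\end{corollary}
\begin{proof}
Let $\pi_n$ be the fraction of exposed leaves among those meeting $K_n$. Part (ii) gives $\limsup_n\E\pi_n^m\leq e^{-c_0m\lambda}$ for every $m$, so $\Prob(\pi_n>2e^{-c_0\lambda})\to0$. By Cauchy--Schwarz and the law of large numbers for the Poisson counts of the leaves, exposed leaves contain a fraction at most $C\sqrt{\pi_n}+\oP(1)$ of the nodes. Ages below $1/100$ account for a fraction $1/100+\oP(1)$.
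\end{proof}

\subsection{Reaching the Bayes deficit}
Fix an enumeration of the tunings.

\begin{definition}[Agnostic procedure]\label{def:procedure}
Take $L=L(n)$ and $\hat\theta=\hat\theta_L$ from Lemma~\ref{lem:estimate}.
\begin{enumerate}
\item Compute $\tilde\sigma$ with the first tuning that is valid for $\hat\theta$. If there is none, set $\tilde\sigma\equiv1$.
\item Cover $B_n\setminus B_{\sqrt n}$, up to a volume $o(n)$, by disjoint translates of $B_L$, called blocks. In each block, compute from the observations in that block a labelling that minimises the posterior expected deficit under $P^L_{\hat\theta}$.
\item Reverse the labelling of a block if its scalar product with $\tilde\sigma$ on the block is negative.
\end{enumerate}
These labels, completed by $+1$ outside the blocks, form $\hat\sigma^{(n)}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 1]
We show that
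\begin{equation}\label{eq:blocks}
\Delta(\sigma,\hat\sigma^{(n)})=\Risk_L+\oP(1).
\end{equation}
The proof uses only that $L\to\infty$, that $L\leq\sqrt n$, that $\hat\theta$ is computed in $B_{\sqrt n}$, and that the left side of \eqref{eq:estimate} tends to zero in probability.

Let $i_0$ be the index of a tuning valid on a neighbourhood of the true profiles. By Lemma~\ref{lem:tuning}, with probability tending to one, the selected tuning has index at most $i_0$ and is valid for the true profiles. This leaves a finite list of tunings that does not depend on $\lambda$. Take $\lambda_0$ large enough for all of them. Corollary~\ref{cor:blocks}, applied to each, shows that in all but a fraction $\oP(1)$ of the blocks, $\tilde\sigma$ differs from $\chi\sigma$ on at most $1/20$ of the nodes.

Condition on $\hat\theta$, which we may assume satisfies $\TV(P_{\hat\theta}^L,P_\theta^L)=o(1)$. The blocks are independent with law $P_\theta^L$, and the rule $s$ used in them has expected deficit $\Risk_L+o(1)$. We also need its deficit to be small with high probability. In a block, let $r(\cdot)$ be the posterior expected deficit under the true law. Let $\tilde s$ be the initial estimator computed in that block alone, with a fixed tuning from the list. Corollary~\ref{cor:blocks} gives $\Delta(\sigma,\tilde s)\leq1/10$ with probability tending to one, hence $r(\tilde s)\leq1/10+\oP(1)$. Since $\E[r(s)-\min r]\to0$, the same bound holds for $r(s)$. The triangle inequality gives $\Delta(s,\tilde s)\leq r(s)+r(\tilde s)$, and then $\Delta(\sigma,s)\leq3/10+\oP(1)$.

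So, in all but a fraction $\oP(1)$ of the blocks, one orientation of $s$ differs from $\chi\sigma$ on at most $1/5$ of the nodes. As $1/5+1/20<1/2$, the last step selects that orientation. The block populations satisfy $\sum|N_{\rm block}-\lambda L|=\oP(n)$. By the law of large numbers, $\hat\sigma^{(n)}$ differs from $\chi\sigma$ on a proportion $\Risk_L/2+\oP(1)$ of all nodes. This proves \eqref{eq:blocks}.

Now apply \eqref{eq:blocks} with $\hat\theta=\theta$, and with $L$ growing slowly along a subsequence on which $\Risk_L$ tends to its lower limit. This is an estimator admitted in the definition of $\Risk_n$, so $\limsup_n\Risk_n\leq\liminf_L\Risk_L$. The limit $\Risk(\lambda)$ exists, and \eqref{eq:blocks} for the agnostic procedure completes the proof.
\end{proof}

\section{Rates for the overlap deficit}\label{sec:rate}

\subsection{Lower bound with observed ages}
We reduce to testing one label given the others, as in \cite{abbesandon,zhangzhou,abs}.

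\begin{proof}[Proof of Theorem~\ref{th:main}, part 3]
Realise the edges with independent uniform variables, so that $x\sim y$ when $Z_{xy}\leq\varphi_{\sigma_x\sigma_y}(\kappa_{xy})$. Call a node \emph{recent} if its age exceeds $1-1/\lambda$. Recent nodes have intensity one. A recent node $x$ is \emph{free} if there is no other recent node $y$ for which $Z_{xy}$ lies between $\varphi_+(\kappa_{xy})$ and $\varphi_-(\kappa_{xy})$. Since $g\geq1/2$ for recent nodes, this has probability at least $\exp(-2\omega_d\int|\psi|)$.

Reveal all positions and ages, the variables $Z_{xy}$ between recent nodes, the labels of the nodes that are not free, and the edges in $B_n$. An edge between a free node and a recent node does not depend on labels. The labels of the free nodes are therefore conditionally independent, and the posterior of each depends only on its edges and non-edges to non-recent nodes. Let $e_x$ be the smaller of its two posterior probabilities. By Chebyshev's inequality, any estimator makes at least $\sum_{x\text{ free}}e_x-\oP(n)$ errors in each orientation.

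Fix a recent node of age $u$ and a ball around it. The non-recent nodes of the ball, with their ages, labels and adjacency to this node, form a Poisson process. Its law $P_\pm$ and its intensity $\nu_\pm$ depend on the label of the node. By \eqref{eq:Theta},
\[
A:=\tfrac12\int(\sqrt{\nu_+}-\sqrt{\nu_-})^2\leq\lambda(1-\gamma)H\Theta(u)\leq\lambda H+C.
\]
We have $\sqrt{\mathrm dP_+\mathrm dP_-}=e^{-A}\mathrm dP_*$, where $P_*$ is the Poisson law of intensity $\sqrt{\nu_+\nu_-}$. The log-likelihood ratio $\mathcal L$ is the sum of $\log(\nu_+/\nu_-)$ over the points. It is centred under $P_*$, since reversing the labels of the points exchanges $\nu_+$ and $\nu_-$. Its variance is at most $8A$, since $\sqrt{ab}\log^2(a/b)\leq4(\sqrt a-\sqrt b)^2$. By Jensen's inequality, the Bayes error of the test is
\[
\tfrac12\int\mathrm dP_+\wedge\mathrm dP_-=\tfrac12e^{-A}\,\E_*e^{-|\mathcal L|/2}\geq\tfrac12e^{-A-\sqrt{2A}}\geq e^{-\lambda H-C\sqrt\lambda},
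\]
uniformly in the radius. Given $u$, these data are independent of the event that the node is free.

Freeness and the posterior are $L^1$ limits of quantities determined within a bounded distance, the latter by martingale convergence. Sums of such quantities obey the law of large numbers, and boundary nodes are negligible. Thus $\sum_{x\text{ free}}e_x\geq cn\,e^{-\lambda H-C\sqrt\lambda}-\oP(n)$. Divide by $N_n$ and increase $C$.
\end{proof}

\subsection{Two explanations of one graph: the continuum problem}
A \emph{type} is a point $z=(x,u,s)$ of $\mathbb S=\R^d\times[0,1]\times\{\pm1\}$. Let $\m$ be the product of Lebesgue measure and the uniform law on signs. Set
\[
W(z_1,z_2)=\varphi_{s_1s_2}\bigl(g(u_1,u_2)|x_1-x_2|^d\bigr),\qquad\varphi_\pm(0):=\varphi_\pm(0+).
\]
Monotone profiles have countably many discontinuities, so
\begin{equation}\label{eq:continuity}
z_i\to z_0\quad\Longrightarrow\quad W(z_i,z)\to W(z_0,z)\ \text{ for $\m$-almost every }z.
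\end{equation}
Let $\m_{z_0}$ be the measure on $\mathbb S\times\{0,1\}$ obtained from $\m$ by giving $z$ a Bernoulli mark $e$ of parameter $W(z_0,z)$. Seen from a node of type $z_0$, the other types and their adjacencies form a Poisson process of intensity $\lambda\m_{z_0}$.

For Radon measures, set $\Ent(\mu\mid\pi)=\int(\rho\log\rho-\rho+1)\dd\pi$ if $\mu=\rho\pi$, and $+\infty$ if there is no density. We use the standard dual formula and an elementary inequality:
\begin{equation}\label{eq:entropy}
\Ent(\mu\mid\pi)=\sup_{\phi\in C_c}\Bigl\{\int\phi\dd\mu-\int(e^\phi-1)\dd\pi\Bigr\},\qquad
\int(\sqrt\rho-1)^2\dd\pi\leq\Ent(\mu\mid\pi).
\end{equation}
We write $\Ent_\HH$ when positions are restricted to $\HH\subset\R^d$.

\begin{definition}[Matching]
A \emph{matching} is a Radon measure $\nu$ on pairs of types $(z,z')=((x,u,s),(x,u',s'))$ with a common position, whose marginals $\mu=\rho\m$ and $\mu'=\rho'\m$ have finite entropy relative to $\m$, and such that
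\begin{equation}\label{eq:compatible}
W(z_1,z_2)=W(z_1',z_2')\qquad\nu\otimes\nu\text{-almost everywhere}.
\end{equation}
\end{definition}

Let $K_R=\{(x,u):|x|\leq R,\ 1/R\leq u\leq1\}$.

\begin{lemma}[Behaviour at infinity]\label{lem:infinity}
Let $\nu$ be a matching and $\eps>0$. For large $R$, almost everywhere on $\{(x,u)\notin K_R\}$, we have $|u'/u-1|\leq\eps$ and the product $ss'$ is constant. On $\{(x,u)\in K_R\}$, the age $u'$ is essentially bounded away from zero.
\end{lemma}
\begin{proof}
By \eqref{eq:compatible}, $\int W(z,\cdot)\dd\mu=\int W(z',\cdot)\dd\mu'$ for almost every $(z,z')$. Put $b(z)^2=\int W(z,\cdot)(\sqrt\rho-1)^2\dd\m$, and define $b'$ from $\rho'$. The triangle inequality in $L^2$ gives
\[
\bigl|\sqrt{\bar I\Theta(u)}-\sqrt{\bar I\Theta(u')}\bigr|\leq b(z)+b'(z').
\]
The right side is bounded, by \eqref{eq:entropy}. Hence $u'/u\to1$ uniformly as $u\to0$, and $u'$ is bounded below when $u$ is. For ages bounded below, the right side tends to zero uniformly as $|x|\to\infty$, by dominated convergence. Since $\Theta$ is continuous and strictly decreasing, the claims about ages follow.

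By (S), there is an interval around some $t_*>0$ on which $\varphi_+$ and $\varphi_-$ have disjoint ranges. For $p=(x,u)$ with $u>0$, define
\[
p^*=(x+(t_*/u)^{1/d}e_1,u),\qquad O(p)=\{(y,v):u|y-x|^d<\eps,\ |v/u-1|<\eps,\ v\leq1\}.
\]
We may assume $\eps$ small. The sets $O(p)$ and $O(p^*)$ have measure at least $\omega_d\eps^2$, and they leave every $K_{R'}$ as $p$ does. Since $\m(\rho=0)<\infty$, both have positive $\mu$-mass when $p\notin K_R$ and $R$ is large. For almost every pair of points over $O(p)\times O(p^*)$, the arguments of the profiles on both sides of \eqref{eq:compatible} are close to $t_*$. This forces $s_1s_2=s_1's_2'$. Hence $ss'$ is almost everywhere constant over $O(p)$.

This constant is a locally constant function of $p$, because $O(p)\cap O(\tilde p)$ has positive mass for $\tilde p$ near $p$. The set $(\R^d\times(0,1])\setminus K_R$ is connected, also when $d=1$. The conclusion follows.
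\end{proof}

The next lemma bounds from below the cost of making one label ambiguous, allowing arbitrary changes in the ages of all nodes.

\begin{lemma}[Cost of a half-space]\label{lem:half}
Let $\nu$ be a matching. Let $z_0,z_0'$ be types with the same position $x_0$, positive ages $u_0,u_0'$ and opposite labels. Let $\HH$ be an open half-space with $x_0\in\partial\HH$, over which $s=s'$ almost everywhere. Attach a mark $e\in\{0,1\}$ to $\nu$ by any probability kernel, and let $\hat\mu,\hat\mu'$ be the resulting marginals of $(z,e)$ and $(z',e)$. Then
\[
\Ent_\HH(\hat\mu\mid\m_{z_0})+\Ent_\HH(\hat\mu'\mid\m_{z_0'})\geq H.
\]
\end{lemma}
\begin{proof}
Take $x_0=0$ and work over $\HH$. Choose $a\in(0,\infty)$, a sign $\iota$ and a level $b\geq0$ such that
\begin{equation}\label{eq:threshold}
\varphi_\iota>b\ \text{ on }(0,a),\qquad\varphi_\iota\leq b\ \text{ on }(a,\infty).
\end{equation}
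If $\pbar$ has bounded support, its right endpoint is a possible $a$. Otherwise $a$ can be arbitrarily large. It therefore suffices to prove the bound with $\int_0^ah$ in place of $\int_0^\infty h$ in \eqref{eq:H}. Define
\[
T(x,u,s)=\Bigl(x+(a/u)^{1/d}\frac x{|x|},\,u,\,\iota s\Bigr),\qquad D=\{(x,u,s):x\in\HH,\ 0<u|x|^d\leq a\}.
\]
The sets $T^iD$, $i\geq0$, are disjoint. The map $T$ is injective with Jacobian at least one, and both $T$ and its inverse preserve null sets. We may thus discard null sets along whole orbits. When $\rho(z)>0$, let $\nu_z$ be the conditional law of the second age given that the first type is $z$. Define $\nu_z'$ symmetrically when $\rho'(z)>0$.

\emph{Step 1: consecutive points.} For almost every $z=(x,u,s)$ with $\rho(z)\rho(Tz)>0$,
\begin{equation}\label{eq:chain}
g(v_1,v_2)=u\qquad\text{for all }v_1\in\supp\nu_z,\ v_2\in\supp\nu_{Tz}.
\end{equation}
To prove this, let $A_I=\{z:\rho(z)\nu_z(I)>0\}$ for each open interval $I$ with rational endpoints. Discard the points of $A_I$ that are not Lebesgue density points of $A_I$. Write $\kappa,\kappa'$ for the arguments on the two sides of \eqref{eq:compatible}.

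Suppose $g(v_1,v_2)>u$. There are rational intervals $I_1\ni v_1$ and $I_2\ni v_2$ such that $\kappa'>a$ whenever $(z_1,z_2)$ is near $(z,Tz)$ and $u_i'\in I_i$. At $(z,Tz)$ we have $\kappa=a$, and the set $\{\kappa<a\}$ locally contains an open cone with this vertex. As $(z,Tz)$ is a density point of $A_{I_1}\times A_{I_2}$, we get $\kappa<a<\kappa'$ on a set of positive $\nu\otimes\nu$-measure. On this set $s_1s_2=s_1's_2'=\iota$, so \eqref{eq:threshold} contradicts \eqref{eq:compatible}. The case $g(v_1,v_2)<u$ is treated in the same way with $\{\kappa>a\}$. By symmetry, \eqref{eq:chain} also holds for $\rho'$ and $\nu'_z$.

\emph{Step 2: orbits.} For almost every $z\in D$, at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item each of $\rho$ and $\rho'$ vanishes somewhere on $\{T^iz:i\geq0\}$;
\item $\rho(z)=\rho'(z)=\rho_0(z)$, where $\rho_0$ is the density of the part of $\nu$ carried by $\{z=z'\}$.
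\end{enumerate}
Suppose, say, that $\rho$ has no zero on the orbit, and pick any $v_i\in\supp\nu_{T^iz}$. By \eqref{eq:chain}, $g(v_i,v_{i+1})=u=g(v_{i+2},v_{i+1})$. Strict monotonicity of $g$ gives $v_{i+2}=v_i$. But $v_i\to u$ by Lemma~\ref{lem:infinity}, so $v_i=u$ for all $i$. Hence $\rho=\rho_0>0$ along the orbit. In particular $\rho'(z)\rho'(Tz)>0$ and $u\in\supp\nu'_{Tz}$. Step~1 then gives $\nu_z'=\delta_u$, that is, $\rho'(z)=\rho_0(z)$.

\emph{Step 3: entropy along an orbit.} Let $\Phi(r\mid p)=r\log(r/p)-r+p\geq0$. Write $r_e(z),r_e'(z)$ for the $\m$-densities of $\hat\mu,\hat\mu'$ at mark $e$, and $p_e(z),p_e'(z)$ for those of $\m_{z_0},\m_{z_0'}$. The sum of the two entropies is the integral over $\HH$ of
\[
\mathcal E(z)=\sum_{e=0,1}\bigl[\Phi(r_e\mid p_e)+\Phi(r_e'\mid p_e')\bigr].
\]
A zero of $\rho$ contributes $p_0+p_1=1$, and so does a zero of $\rho'$. In case (a), therefore, $\sum_i\mathcal E(T^iz)\geq2$. In case (b), $r_e(z)=r_e'(z)$ almost everywhere. The identity
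\[
\Phi(r\mid p)+\Phi(r\mid p')=2\Phi(r\mid\sqrt{pp'})+(\sqrt p-\sqrt{p'})^2
\]
then gives $\mathcal E(z)\geq2h(p_1,p_1')$. Since $h\leq1$, both cases together yield
\begin{equation}\label{eq:orbits}
\int_\HH\mathcal E\dd\m\geq\int_D\sum_{i\geq0}\mathcal E(T^iz)\dd\m(z)\geq2\int_Dh\bigl(W(z_0,z),W(z_0',z)\bigr)\dd\m(z).
\end{equation}

\emph{Step 4: the age of the ambiguous node.} Put $t=g(u_0,u)|x|^d$ and $t'=g(u_0',u)|x|^d$, and abbreviate $f_\pm=\varphi_\pm(t)$, $f_\pm'=\varphi_\pm(t')$. After averaging over $s$, the right side of \eqref{eq:orbits} is the integral in $(x,u)$ of
\begin{align*}
h(f_+,f_-')+h(f_-,f_+')={}&h(t)+h(t')+\bigl(\sqrt{f_+}-\sqrt{f_+'}\bigr)\bigl(\sqrt{f_-}-\sqrt{f_-'}\bigr)\\
&+\bigl(\sqrt{1-f_+}-\sqrt{1-f_+'}\bigr)\bigl(\sqrt{1-f_-}-\sqrt{1-f_-'}\bigr).
\end{align*}
Both products are nonnegative, because both profiles are nonincreasing. For $u\leq u_0$ we have $u\leq g(u_0,u)$, so $D$ contains $\{x\in\HH,\ 0<u\leq u_0,\ t\leq a\}$. By \eqref{eq:Theta}, the integral of $h(t)$ over this set is $\frac{\omega_d}{2(1-\gamma)}\int_0^ah$. The term $h(t')$ contributes at least the same amount.
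\end{proof}

\subsection{Local recovery at the optimal rate}
A \emph{configuration} in a ball consists of the positions, ages, labels and edges of its nodes.

\begin{proposition}[Local uniqueness of labels]\label{prop:local}
Let $0<c_1<H$, $r>0$ and $\zeta\in(0,1)$. There is $R\geq r$ such that, for every large $\lambda$, some set $\mathcal T$ of configurations in $B(0,R)$ has probability at least $1-e^{-c_1\lambda}$ and the following property. If two configurations in $\mathcal T$, with ages and labels $(u,\sigma)$ and $(u',\sigma')$, have the same positions and edges, then $\sigma_x\sigma_x'$ is constant on $\{x\in B(0,r):u_x\geq\zeta\}$.
\end{proposition}
\begin{proof}
\emph{Typical configurations.} Fix $c_2\in(c_1,H)$. Take a sequence $(\phi_i)$ in $C_c(\mathbb S\times\{0,1\})$ such that every function of this space is a uniform limit of terms with a common compact support. Include, for each integer radius, a nonnegative function that is at least one over the centred ball of that radius. For $l\geq1$, choose $R_l\geq r+l$ such that $\phi_1,\dots,\phi_l$ are supported over $B(0,R_l)$. Write $z_x$ for the type of $x$. Let $\mathcal T_l$ be the set of configurations in $B(0,R_l)$ satisfying
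\begin{align}
\frac1\lambda\sum_{y\neq x}\phi_i(z_y,\Ind_{\{x\sim y\}})&\leq c_2+\int(e^{\phi_i}-1)\dd\m_{z_x}
&&\text{for all $i\leq l$ and nodes }x\in B(0,r),\label{eq:T1}\\
\Bigl|\sum_{\substack{x\in A,\,y\in A'\\x\neq y}}\bigl(\Ind_{\{x\sim y\}}-W(z_x,z_y)\bigr)\Bigr|&\leq\lambda^{7/4}
&&\text{for all sets of nodes }A,A'.\label{eq:T2}
\end{align}
By the Mecke formula and the exponential Markov inequality, \eqref{eq:T1} fails with probability at most $l\lambda\omega_dr^de^{-c_2\lambda}$. For large $\lambda$, the ball contains more than $\lambda^{9/8}$ nodes with probability at most $\exp(-\lambda^{9/8})$. Otherwise, Hoeffding's inequality bounds the failure probability of \eqref{eq:T2} by $2\cdot4^{\lambda^{9/8}}\exp(-\lambda^{5/4})$. For fixed $l$ and large $\lambda$, we thus have $\Prob(\mathcal T_l)\geq1-e^{-c_1\lambda}$.

\emph{Passage to the limit.} Suppose that no $l$ has the required property. For each $l$ there are then $\lambda_l\geq l$, two configurations in $\mathcal T_l$ with the same positions and edges, and two distinguished nodes of $B(0,r)$ with $u_x\geq\zeta$ and opposite values of $\sigma_x\sigma_x'$. Let $\nu_l=\lambda_l^{-1}\sum_y\delta_{(z_y,z_y')}$, and mark each $y$ by its adjacencies to the two distinguished nodes. By \eqref{eq:T1}, these measures are locally bounded. Along a subsequence, the marked measures converge vaguely and the types of the distinguished nodes converge. Let $\nu$ be the limit without marks.

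Let $(z_0,z_0')$ be the limiting types of either distinguished node, and let $\hat\mu,\hat\mu'$ be the marginals carrying its adjacency mark. By \eqref{eq:T1}, \eqref{eq:continuity} and \eqref{eq:entropy},
\begin{equation}\label{eq:budget}
\Ent(\mu\mid\m)\leq\Ent(\hat\mu\mid\m_{z_0})\leq c_2,\qquad
\Ent(\mu'\mid\m)\leq\Ent(\hat\mu'\mid\m_{z_0'})\leq c_2.
\end{equation}
The marginals are thus absolutely continuous, so the bounded function $W(z_1,z_2)-W(z_1',z_2')$ is continuous $\nu\otimes\nu$-almost everywhere. Subtract the two instances of \eqref{eq:T2}, which extend by bilinearity from sets to weights in $[0,1]$. After division by $\lambda_l^2$, we find that this function has zero $\nu\otimes\nu$-integral against every product of two continuous functions of compact support. So $\nu$ is a matching.

We have $u_0\geq\zeta$, and we claim that $u_0'>0$. By \eqref{eq:entropy} and \eqref{eq:budget}, the mass $\hat\mu(e=1)=\hat\mu'(e=1)$ is finite because $\m_{z_0}(e=1)$ is. Then $\m_{z_0'}(e=1)$ is finite too, which excludes $u_0'=0$.

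\emph{Contradiction.} Reversing all primed labels if necessary, Lemma~\ref{lem:infinity} gives $s=s'$ almost everywhere outside some $K_R$. The set $\supp\nu\cap\{s\neq s'\}$ is then compact, and both ages are positive on it. Suppose it is nonempty, and take a point $(\bar z,\bar z')$ of it with maximal first spatial coordinate. By \eqref{eq:compatible} and \eqref{eq:continuity}, $W(\bar z,z)=W(\bar z',z')$ for $\nu$-almost every $(z,z')$. Apply Lemma~\ref{lem:half} to $(\bar z,\bar z')$ and to the half-space $\HH$ beyond it, with a Bernoulli mark of this common parameter. This mark leaves both entropies unchanged, so
\[
\Ent_\HH(\mu\mid\m)+\Ent_\HH(\mu'\mid\m)\geq H.
\]
A point with minimal first coordinate gives the same bound on a disjoint half-space. Thus $2H\leq2c_2$, which is false.

Hence $s=s'$ almost everywhere. For one of the two distinguished nodes, $z_0$ and $z_0'$ have opposite labels. Apply Lemma~\ref{lem:half} to this node, with its adjacency mark, on two opposite half-spaces. Together with \eqref{eq:budget}, this again gives $2H\leq2c_2$.
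\end{proof}

\subsection{Old nodes and the upper bound}
Ages below $\zeta$ are treated by a vote, as in \cite{bl}. Since $\int\psi$ may vanish, we restrict the voters to a radius read from the degree. Given $b,\alpha,\varsigma>0$ and a sign $\iota$, the \emph{voters} of $x$ are its neighbours $y$ with $|y-x|^d\leq\varsigma\deg(x)/\lambda$. Call $x$ \emph{sound} if either $\deg x<b\lambda$ and $u_x\geq\zeta$, or $\deg x\geq b\lambda$ and
\begin{equation}\label{eq:sound}
\iota\,\sigma_x\sum_{y\text{ voter}}\sigma_y\geq\alpha\deg x,\qquad\#\{y\sim x:u_y<\zeta\}<\alpha\deg x.
\end{equation}

\begin{lemma}[Voting]\label{lem:vote}
One can choose $\zeta<1/100$, $b,\alpha,\varsigma$ and $\iota$ so that, for large $\lambda$, a node of any given age in the infinite graph is sound with probability at least $1-e^{-\lambda H}$.
\end{lemma}
\begin{proof}
Set $\Psi_\pm(r)=\frac{\omega_d}2\int_0^1\int_0^r\varphi_\pm(tv^{1-\gamma})\dd t\dd v$ and $\Psi=\Psi_+-\Psi_-$. With $\gamma'=\gamma/(1-\gamma)$, a change of variables gives
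\[
r^{\gamma'}\Psi(r)=\frac{\omega_d}{2(1-\gamma)}\int_0^ry^{\gamma'-1}\int_0^y\psi(t)\dd t\dd y.
\]
By (S), there is $r$ with $\Psi(r)\neq0$. Let $\iota$ be its sign, and set $\varsigma=r\gamma/\bar I$, $\alpha=\gamma|\Psi(r)|/(2\bar I)$ and $b=\bar I\Theta(\zeta)/2$.

Consider a node of age $u$. Outside an event of probability $2e^{-c\lambda\Theta(\zeta)}$, its degree is at least $b\lambda$ if $u<\zeta$, and less than $b\lambda$ if $\Theta(u)\leq\Theta(\zeta)/4$. It remains to check \eqref{eq:sound} when $\Theta(u)>\Theta(\zeta)/4$. These ages tend to zero uniformly as $\zeta\to0$. Divided by $\lambda u^{-\gamma}$, the means of the following Poisson counts then converge:
\begin{itemize}
\item the degree, to $\bar I/\gamma$;
\item the number of neighbours of age below $\zeta$, to zero, as the ratio is at most $\bar I(u^\gamma/(1-\gamma)+\zeta^\gamma/\gamma)$;
\item the number of neighbours with $\sigma_x\sigma_y=\pm1$ and $|y-x|^d\leq r'u^{-\gamma}$, to $\Psi_\pm(r')$.
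\end{itemize}
Use two values $r'$ on either side of $r$, close enough to it. If the normalised counts are within a small constant of their limits, then $\varsigma\deg(x)/\lambda$ lies between the two values of $r'u^{-\gamma}$, and \eqref{eq:sound} follows from continuity of $\Psi_\pm$. By \eqref{eq:poisson}, for small $\zeta$ this fails with probability at most $Ce^{-c\lambda\Theta(\zeta)}$, where $c,C$ do not depend on $\zeta$. Take $\zeta$ so small that $c\Theta(\zeta)>H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
Part~3 gives $\Risk(\lambda)\geq e^{-\lambda H-C\sqrt\lambda}$. For the upper bound, fix $c_1\in(0,H)$ and a valid tuning. Take $\zeta$ from Lemma~\ref{lem:vote}, and $m$ with $c_0m\geq H$. Choose $r$ so that every ball of radius $r$ in $B_n$ contains the unit cube with the same centre, and $2m-1$ leaves at mutual distances at least $r_m$. Take $R$ and $\mathcal T$ from Proposition~\ref{prop:local}.

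Draw $(u',\sigma')$ from the conditional law of the ages and labels given the observations in $B_n$, conditionally independently of $(u,\sigma)$. Each of the two configurations has the law of the model, and they share their positions and edges. Randomisation cannot reduce a Bayes risk, so $\Risk_n\leq\E\Delta(\sigma,\sigma')$. Let $\chi,\chi'$ be their signs from Proposition~\ref{prop:initial}, and call $x$ \emph{flipped} if $\chi\sigma_x\neq\chi'\sigma_x'$. We work on the event that $\Omega_n^*$ holds for both, whose probability tends to one. Below, ages refer to the first configuration and degrees to $B_n$.

Cover $B_n$ by a grid of unit cubes. For a cube $Q$ whose centre is at distance more than $R$ from $B_n^c$, let $\mathcal G_Q$ be the event that both configurations belong to the corresponding translate of $\mathcal T$, and that one of the $2m-1$ leaves is unexposed in both. If there is no such leaf, then $m$ of them are exposed in the same configuration. Hence $\Prob(\mathcal G_Q^c)\leq Ce^{-c_1\lambda}$. For the remaining $o(n)$ cubes, set $\mathcal G_Q=\varnothing$.

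On $\mathcal G_Q$, the representative of a leaf unexposed in both configurations has age at least $\zeta$. It is not flipped, because both $\chi\sigma$ and $\chi'\sigma'$ agree there with the observable label $\tilde\sigma$. By Proposition~\ref{prop:local}, no node of $Q$ with age at least $\zeta$ is flipped.

Now let $x$ be flipped, with $u_x<\zeta$, and sound in both configurations. Its degree is at least $b\lambda$, so \eqref{eq:sound} holds in both, with the same voters. Adding the two votes gives
\[
\iota\sum_{y\text{ voter}}(\sigma_x\sigma_y+\sigma_x'\sigma_y')\geq2\alpha\deg x.
\]
Voters that are not flipped contribute zero, so at least $\alpha\deg x$ voters are flipped. One of them has age at least $\zeta$. The number of flipped nodes is therefore at most
\[
\#\{x\text{ not sound in one of the configurations}\}+\sum_QZ_Q\Ind_{\mathcal G_Q^c},\qquad
Z_Q=\sum_{y\in Q:\,u_y\geq\zeta}(1+\deg y).
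\]
Degrees in the infinite graph are finite, so on average only $o(n)$ nodes of $B_n$ have a neighbour outside it. By Lemma~\ref{lem:vote}, the first term has mean at most $2\lambda ne^{-\lambda H}+o(n)$. The Mecke formula and Poisson moments give $(\E Z_Q^p)^{1/p}\leq C_p\lambda^2$ for every $p>1$. H\"older's inequality then yields
\[
\Risk(\lambda)\leq Ce^{-\lambda H}+C_p\lambda\,e^{-(1-1/p)c_1\lambda}
\]
for large $\lambda$. Since $p>1$ and $c_1<H$ are arbitrary, $\limsup_\lambda\lambda^{-1}\log\Risk(\lambda)\leq-H$.
\end{proof}

\begin{remark}[Scope of the results]
The results are information-theoretic. We claim neither a polynomial running time nor a rate of convergence in $n$, since the block size comes from a compactness argument. The intensity $\lambda_0$ is not claimed to be the threshold for weak recovery. For nonmonotone profiles, Proposition~\ref{prop:example} rules out the formula \eqref{eq:H} in general, and we do not determine the correct exponent.
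\end{remark}

\appendix
\section{Nonmonotone profiles (Proposition~\ref{prop:example})}\label{app:example}
For $q\in(0,1)$, let $A=\bigcup_{i\geq0}(q^{2i+1},q^{2i}]$, and take $\varphi_+=\Ind_A$ and $\varphi_-=\Ind_{(0,1]\setminus A}$. Then $h(t)=\Ind_{(0,1]}(t)$, so $H=\omega_d/(1-\gamma)$. Edges are determined by the types, and $\varphi_\pm(qt)=\varphi_\mp(t)$ for $t\notin(1,1/q]$.

Put $\alpha=q^{1/(1-\gamma)}$ and let $u\in(\alpha,1]$. For $v\leq\alpha u$ we have $g(\alpha u,v)=q\,g(u,v)$. For $v>\alpha u$, both kernels are at least $\alpha^2$. The types $(x,u,s)$ and $(x,\alpha u,-s)$ therefore have the same adjacency to every type outside a set of $\m$-measure at most
\[
\frac{\omega_d(q^{-1}-1)}{1-\gamma}+\frac{\omega_d(1-\alpha^2)}{\alpha^2}.
\]
Choose $q$ so close to one that this is at most $\eps$. With probability at least $e^{-\eps\lambda}$, no node has its type in that set. Any rule that guesses $\sigma_x$ from the positions, the edges and all other types then errs on one of the two possibilities. The intervals $(\alpha,1]$ and $(\alpha^2,\alpha]$ are disjoint, and $u\mapsto\alpha u$ has Jacobian $\alpha$. So every such rule errs with probability at least $\alpha(1-\alpha)e^{-\eps\lambda}$.

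For any estimator $s$,
\[
\Delta(\sigma,s)\geq\tfrac12\bigl(1-\ov_n(\sigma,s)^2\bigr)=N_n^{-2}\,\#\{(x,y):s_xs_y\sigma_y\neq\sigma_x\}.
\]
For a given node $x$, the guess $s_xs_y\sigma_y$ with a uniformly chosen $y\neq x$ is a rule of the above kind. The Mecke formula and the $L^1$ convergence $N_n/(\lambda n)\to1$ give $\liminf_n\Risk_n\geq\alpha(1-\alpha)e^{-\eps\lambda}$.\qed

\end{document}
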